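\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Absence of multineutron resonances]{Absence of low-energy multineutron resonances near the unitary limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $N$ spin-$\frac12$ fermions with point interactions of negative or infinite scattering length have no resonances, for any $N$. The same holds at low energy for finite-range potentials just short of binding a pair, provided that no larger cluster is bound or on the verge of binding. The resonance-free region does not shrink as the scattering length diverges. The existence of low-lying resonances of three and four neutrons has been debated on the basis of conflicting numerical results. Our theorems show that a large negative scattering length alone cannot produce them.
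\end{abstract}


\maketitle

\section{Introduction}

Two neutrons almost form a bound state. Their scattering length $a_{\rm s}\approx-19$~fm is much larger than the range of the nuclear force. Neutrons at low energy are therefore commonly described, like cold fermionic atoms near a Feshbach resonance, by a model in which $a_{\rm s}$ is the only parameter. Formally this model is obtained from
\begin{equation}\label{eq:formal}
-\sum_{i=1}^N\Delta_{x_i}+\sum_{i<j}v(x_i-x_j)
\end{equation}
by sending the range of $v$ to zero at fixed $a_{\rm s}$. It is the leading order of pionless effective field theory, and $a_{\rm s}=\infty$ is called the unitary limit.

An old question is whether three or more neutrons can form a resonance, i.e., a pole of the resolvent continued through the positive real axis. Experiments have found low-energy structures in the four-neutron system \cite{Kisamori,Duer}. Some calculations predict a tetraneutron resonance \cite{Shirokov,Gandolfi,Li}, and a trineutron resonance below it \cite{Gandolfi,Li}. The states in \cite{Gandolfi} are very dilute, and it was suggested there that they could be simulated with cold atoms. Other calculations find no observable resonance \cite{Hiyama,Deltuva,DL,Higgins}.

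One would like to know, in particular, whether there are \emph{universal} resonances, which are caused by the large scattering length and have energies of order $a_{\rm s}^{-2}$. For bosons they arise from Efimov states. For three fermions with point interactions, a numerical search in the lowest partial waves found none \cite{Dietz}; see also \cite{Backert}. At $a_{\rm s}=\infty$ scale invariance leads to pure power laws \cite{HS}, but these only describe energies well above $a_{\rm s}^{-2}$.

The rigorous results on this model that we know of concern the real spectrum. For $a_{\rm s}<0$ the energy is non-negative for $2+1$ fermions \cite{CDFMT}, for $N+1$ fermions \cite{MS1} and for $2+2$ fermions \cite{MS2}. Goto \cite{Goto} recently proved this for all particle numbers, using Lieb's spin reflection positivity \cite{Lieb}. The spectrum of the $2+1$ system was analyzed in \cite{BMO}. We are not aware of a theorem excluding resonances at finite $a_{\rm s}$ for any $N\geq3$.

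Here we show that universal resonances do not exist for $a_{\rm s}<0$, whatever the value of $N$. For point interactions this follows from a short complex scaling argument \cite{AC,BC}. That argument does not apply to potentials of positive range, and convergence of the resolvents on the physical sheet says nothing about poles on the second sheet. Most of our work goes into proving that \eqref{eq:formal} itself has a resonance-free region at threshold, uniformly as $a_{\rm s}\to-\infty$. We use a complex distortion that leaves short distances untouched, of the kind introduced by G\'erard \cite{Gerard} following \cite{Hunziker,Graf}, and show that it is compatible with the zero-range limit. The Pauli principle enters through a Hardy inequality which keeps any three particles apart.

\section{The model}

Let $N\geq3$ and $X=\{x\in\R^{3N}:\sum_ix_i=0\}$. The letters $a,b$ denote partitions of $\{1,\dots,N\}$ into clusters, and $b\leq a$ means that $b$ refines $a$. A pair $e$ or a triple $\tau$ is identified with the partition in which all other particles are single. Let $X_a\subset X$ be the subspace where the particles of each cluster coincide, let $X^a$ be its orthogonal complement, and write $x=x_a+x^a$. On $X^e$, $e=\{i,j\}$, we use the coordinate $y_e=(x_i-x_j)/\sqrt2$. For functions on $X^a$ and $b\leq a$, the operators $\nabla_b$ and $\Delta_b$ act along $X^a\cap X_b$.

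Let $S_a$ be the group of permutations preserving each cluster of $a$. The Hilbert space $\cH^a$ consists of the functions in $L^2(X^a;(\C^2)^{\otimes N})$ that are antisymmetric under $S_a$. We set
\[
d_a(x)=\min_{\tau\leq a}|x^\tau|\,,\qquad \Sigma_a=\{x\in X^a:d_a(x)=0\}\,.
\]
We call $a$ a \emph{matching} if no cluster has more than two elements. In this case $d_a=\infty$ and $\Sigma_a=\emptyset$. The index $a$ is omitted for the partition with a single cluster. Constants $c,C>0$ may depend on $N$ and on the potentials.

\subsection{Finite range}
Let $V$ be a radial pair potential and $W$ a permutation-invariant three-body potential, possibly zero. Both are real, bounded and compactly supported. For $\eps>0$ and $0\leq\lambda\leq1$ we define on $\cH^a$
\begin{equation}\label{def:H}
H^a_{\eps,\lambda}=-\Delta+\frac{\lambda}{\eps^2}\Big(\sum_{e\leq a}V(y_e/\eps)+\sum_{\tau\leq a}W(x^\tau/\eps)\Big)\,.
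\end{equation}
By a dilation, $H^a_{\eps,\lambda}$ is unitarily equivalent to $\eps^{-2}H^a_{1,\lambda}$. Our assumptions are the following.
\begin{enumerate}
\item[(A1)] The equation $(-\Delta+V)u=0$ on $\R^3$ has a positive solution that equals $1/|y|$ for large $|y|$.
\item[(A2)] For every $R$ there is $c_R>0$ with $H^a_{1,1}\geq c_R\one_{\{d_a\leq R\}}$ for all $a$.
\end{enumerate}
By (A1), $-\Delta+\lambda V\geq0$, and its scattering length tends to $-\infty$ as $\lambda\uparrow1$. Assumption (A2) says that a sufficiently weak additional three-body force does not bind any cluster.

\subsection{Point interactions}
For $0\leq\alpha<\infty$, the point interaction $h_\alpha$ on $L^2(\R^3)$ with scattering length $-1/\alpha$ is given by the closure of the form
\[
\int|y|^{-2}|\nabla\phi|^2\,dy+4\pi\alpha|\phi(0)|^2\,,\qquad \psi=\phi/|y|\,,\quad\phi\in C_c^\infty(\R^3)\,.
\]
We put $h_\infty=-\Delta$. Under (A1) there is $c_V>0$ such that
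\begin{equation}\label{eq:seq}
\eps_n\to0\,,\qquad1\geq\lambda_n\to1\,,\qquad c_V(1-\lambda_n)/\eps_n\to\alpha\in[0,\infty]
\end{equation}
implies
\begin{equation}\label{eq:two}
-\Delta+\lambda_n\eps_n^{-2}V(\cdot/\eps_n)\to h_\alpha\quad\text{in norm resolvent sense.}
\end{equation}
For $\lambda_n=1-\alpha\eps_n/c_V$ this is \cite[Theorem I.1.2.5]{AGHH}, which also gives the limit $-\Delta$ for fixed $\lambda<1$. The general case follows by squeezing the resolvents, since $-\lambda^{-1}\Delta+\eps^{-2}V(\cdot/\eps)$ decreases in $\lambda$ and $(h_\alpha+1)^{-1}$ is norm continuous in $\alpha\in[0,\infty]$.

For more particles it is convenient to define the form locally. For a matching $b\leq a$, let $\fh^b_\alpha$ be the form of $\sum_{e\leq b}h_\alpha^{(e)}-\Delta_b$ on functions on $X^a$, with no symmetry imposed. If $a$ is a matching we set $F^a_\alpha=\fh_\alpha^a$. Otherwise we cover $X^a\setminus\Sigma_a$, with bounded overlap, by balls $B_j$ whose radius is a small multiple of their distance to $\Sigma_a$. The pairs $e\leq a$ for which $y_e$ vanishes somewhere in the doubled ball then form a matching $b_j$. Choose $\xi_j\in C_c^\infty(B_j)$ with $\sum_j\xi_j^2=1$ and $\sum_j|\nabla\xi_j|^2\leq Cd_a^{-2}$, and let
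\begin{equation}\label{def:F}
F^a_\alpha(\psi)=\sum_j\fh^{b_j}_\alpha(\xi_j\psi)-\int\sum_j|\nabla\xi_j|^2|\psi|^2\,.
\end{equation}
Its domain $\cQ_\alpha^a$ is the Hilbert space with squared norm
\[
\|\psi\|^2+\|\psi/d_a\|^2+\sum_j\fh^{b_j}_\alpha(\xi_j\psi)\,.
\]
The forms $\fh^b_\alpha$ satisfy the IMS localization formula. Hence so does $F^a_\alpha$, and it is independent of the cover. For $\alpha=\infty$ it is the free kinetic energy on $H^1$.

For $\alpha<\infty$, cutting off near $\Sigma_a$ and near infinity shows that
\[
\cD^a=\Big\{\phi\prod_{e\leq a}|y_e|^{-1}:\phi\in C_c^\infty(X^a\setminus\Sigma_a)\Big\}
\]
is dense in $\cQ_\alpha^a$. We have $F^a_\alpha=F^a_0+\alpha Q^a$, where
\[
Q^a(\psi)=4\pi\sum_{e\leq a}\int_{y_e=0}\big||y_e|\psi\big|^2\,.
\]
Thus we impose the Bethe--Peierls condition on every pair, and no further interaction on $\Sigma_a$.

We call $G$ a \emph{weight} for $\psi\in\cD^a$ if, near $\supp\psi$, the function $G\prod_e|y_e|$ is smooth and positive and $\Delta G/G$ is bounded. Here derivatives are taken away from the planes $y_e=0$. For any weight,
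\begin{equation}\label{eq:G}
F_0^a(\psi)=\int\Big(G^2|\nabla(\psi/G)|^2-\frac{\Delta G}{G}|\psi|^2\Big)\,.
\end{equation}
Indeed, in $B_j$ this is the definition if $G=\prod_{e\leq b_j}|y_e|^{-1}$. Multiplying $G$ by $e^k$, with $k$ smooth, changes the integrand by $-\Div(|\psi|^2\nabla k)$, and the flux of $|\psi|^2\nabla k$ through $|y_e|=\rho$ vanishes as $\rho\to0$.

Let $\kappa_\rho>0$ be radial and smooth on $\R^3\setminus\{0\}$, equal to $1/|y|$ near $0$ and to $1$ for $|y|\geq\rho$. For small $\rho$, the product $\prod_e\kappa_\rho(y_e)$ is a weight, because near each point of $\supp\psi$ the factors different from $1$ belong to disjoint pairs. If $a$ is not a matching, $\prod_e\kappa_\rho(y_e/|x|)$ is a weight for the same reason.

\begin{proposition}\label{prop:zero}
For all $\psi\in\cQ_0^a\cap\cH^a$ we have $F_0^a(\psi)\geq c\|\psi/d_a\|^2$.
\end{proposition}

This is proved in Section~\ref{sec:hardy}. It implies that on antisymmetric functions $F^a_\alpha(\psi)+\|\psi\|^2$ is equivalent to the squared norm of $\cQ^a_\alpha$. Hence $F_\alpha^a$ is closed there and defines a self-adjoint operator $K^a_\alpha\geq0$ on $\cH^a$.

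\section{Main results}

For $0<\vartheta\leq\pi/2$ and $0<\delta\leq\infty$, let
\[
S(\vartheta,\delta)=\{z\in\C:0<|z|<\delta,\ -\vartheta<\arg z\leq0\}\,.
\]
We say that an operator $H$ on $\cH$ has \emph{no resonances} in $S(\vartheta,\delta)$ if, for every $R$, the function $\one_{\{|x|<R\}}(H-z)^{-1}\one_{\{|x|<R\}}$ extends analytically from the upper half-plane $\C_+$ to $\C_+\cup S(\vartheta,\delta)$.

\begin{theorem}\label{thm:zero}
For every $N$ and $\alpha\in[0,\infty]$, the operator $K_\alpha$ has no resonances in $S(\pi/2,\infty)$. If $f$ and $g$ are entire vectors for the dilation group, then $\langle f,(K_\alpha-z)^{-1}g\rangle$ extends analytically from $\C_+$ to all of $\C\setminus(-\infty,0]$.
\end{theorem}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. For every $\vartheta<\pi/2$ there is $\delta>0$ such that $H_{1,\lambda}$ has no resonances in $S(\vartheta,\delta)$ for any $\lambda\in[1-\delta,1]$.
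\end{theorem}

The role of (A2) is explained by the next bound, which is also proved in Section~\ref{sec:hardy}.

\begin{proposition}\label{prop:finite}
Assume {\rm(A1)}. There are $c,C,R>0$ such that, for all $a$,
\begin{equation}\label{eq:prefinite}
H^a_{1,1}\geq c(1+d_a)^{-2}-C\one_{\{d_a\leq R\}}\,.
\end{equation}
\end{proposition}

In particular, a three-body repulsion suffices to guarantee (A2).

\begin{corollary}
For every $N$ and every $V$ satisfying {\rm(A1)} there are $C_0,R_0$ such that {\rm(A2)}, and hence the conclusion of Theorem~\ref{thm:main}, holds whenever $W\geq C_0\one_{\{|x^\tau|\leq R_0\}}$.
\end{corollary}

\begin{proof}
Take for $C_0,R_0$ the constants in \eqref{eq:prefinite} for $W=0$. The three-body term then compensates the negative term, and $H^a_{1,1}\geq c(1+d_a)^{-2}$.
\end{proof}

The point of Theorem~\ref{thm:main} is that $\delta$ does not depend on $\lambda$, while $a_{\rm s}^{-2}\to0$ as $\lambda\uparrow1$. A resonance whose width is at most a fixed multiple of its energy must therefore lie at an energy set by the potentials, far above the universal scale. This holds for every spin and angular momentum.

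Some condition like (A2) is to be expected, since a three-body attraction tuned close to binding does produce resonances numerically \cite{Hiyama}. Our $\delta$ comes from a compactness argument, and our potentials are local and spin independent. The theorem therefore does not decide whether actual nuclear forces support a non-universal resonance at a few MeV.

\section{Proof of Theorems \ref{thm:zero} and \ref{thm:main}}

We first study the zero-range limit, then introduce the distortion, and finally combine the two.

\subsection{The zero-range limit}\label{ss:limit}
In this subsection only (A1) is assumed. Fix $a$ and a sequence as in \eqref{eq:seq}. Let $E_n$ be the form of $H^a_{\eps_n,\lambda_n}$. For a matching $b\leq a$, define $\fh_n^b\geq0$ like $\fh^b_\alpha$, with the operator on the left of \eqref{eq:two} in place of $h_\alpha$.

The corresponding heat semigroups are tensor products, so they converge in norm by \eqref{eq:two}. The limiting semigroup is locally compact, because the resolvent of $h_\alpha$ differs from the free one by rank at most one. This has three consequences, of which (i) and (iii) express Mosco convergence \cite{Mosco}.
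\begin{enumerate}
\item[(i)] If $u_n\rightharpoonup u$, then $\fh^b_\alpha(u)\leq\liminf\fh^b_n(u_n)$.
\item[(ii)] If $\fh^b_n(u_n)+\|u_n\|^2$ is bounded, then $(u_n)$ is precompact in $L^2_{\rm loc}$. Indeed, the semigroup at time $s$ changes $u_n$ by $O(\sqrt s)$.
\item[(iii)] Every $\eta$ with $\fh_\alpha^b(\eta)<\infty$ is the $L^2$ limit of a sequence $\eta_n$ with $\fh_n^b(\eta_n)\to\fh_\alpha^b(\eta)$.
\end{enumerate}
If $\eta$ has compact support, the IMS formula allows us to take $\eta_n$ supported in any given neighborhood of it. Moreover, if $u_n\rightharpoonup u$ and $\fh_n^b(u_n)$ is bounded, then
\begin{equation}\label{eq:recovery}
\fh_n^b(\eta_n,u_n)\to\fh_\alpha^b(\eta,u)\,,\qquad\nabla_b\eta_n\to\nabla_b\eta\ \text{ in }L^2\,.
\end{equation}
The first statement follows by applying (i) to $\eta_n+su_n$ for small $s\in\C$. The second holds because (i) is valid separately for $\|\nabla_b\cdot\|^2$ and for the rest of $\fh^b_n$.

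We call a sequence \emph{tight} if $\limsup_n\|\one_{\{|x|>R\}}\psi_n\|\to0$ as $R\to\infty$.

\begin{lemma}\label{lem:compact}
Let $\psi_n\in\cH^a$ be normalized and tight, with $\sup_nE_n(\psi_n)<\infty$. Assume that
\begin{equation}\label{eq:hyp}
E_n(\zeta\psi_n)\geq c\|\zeta\psi_n/(\eps_n+d_a)\|^2-C\|\zeta\psi_n\|^2
\end{equation}
for all smooth $S_a$-invariant $0\leq\zeta\leq1$ with bounded gradient. Then a subsequence converges in $L^2$ to some $\psi\in\cQ^a_\alpha$, and along it $F_\alpha^a(\psi)\leq\liminf E_n(\psi_n)$. The same is true for the constant sequence $E_n=F^a_\alpha$, with $\eps_n=0$.
\end{lemma}

\begin{proof}
We may assume $\psi_n\rightharpoonup\psi$. Using logarithmic cutoffs, choose smooth $S_a$-invariant functions with $\zeta_k^2+\tilde\zeta_k^2=1$ such that $\zeta_k\in C_c^\infty(X^a\setminus\Sigma_a)$, $\zeta_k=1$ on $\{d_a\geq1/k,\,|x|\leq k\}$, and
\[
|\nabla\zeta_k|^2+|\nabla\tilde\zeta_k|^2\leq k^{-1}(1+d_a^{-2})\,.
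\]
By \eqref{eq:hyp}, $\|\psi_n/(\eps_n+d_a)\|$ is bounded. Together with tightness this gives $\limsup_n\|\tilde\zeta_k\psi_n\|\to0$ as $k\to\infty$. For fixed $k$ and large $n$, the IMS formula and \eqref{eq:hyp} yield
\[
E_n(\zeta_k\psi_n)\leq E_n(\psi_n)+C\|\tilde\zeta_k\psi_n\|^2+C/k\,.
\]
For large $n$ the left side is given by \eqref{def:F} with $\fh_n^{b_j}$ in place of $\fh_\alpha^{b_j}$, and the sum is finite. Hence each $\fh_n^{b_j}(\xi_j\zeta_k\psi_n)$ is bounded. By (ii) and (i), $\zeta_k\psi_n\to\zeta_k\psi$ and $F^a_\alpha(\zeta_k\psi)\leq\liminf_nE_n(\zeta_k\psi_n)$. Now let $k\to\infty$ and use that $F^a_\alpha$ is closed and non-negative on $\cH^a$. The proof for the constant sequence is identical.
\end{proof}

\subsection{The distorted operators}\label{ss:dist}
From now on, (A2) is assumed whenever finite-range operators appear in this section. A convex combination of (A2) and \eqref{eq:prefinite} gives $H^a_{1,1}\geq c(1+d_a)^{-2}$. The same bound holds for $-\Delta$ by Hardy's inequality. By convexity in $\lambda$ and scaling,
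\begin{equation}\label{eq:hardy}
H^a_{\eps,\lambda}\geq c(\eps+d_a)^{-2}\qquad\text{for }\eps>0,\ 0\leq\lambda\leq1\,.
\end{equation}

We need two geometric objects on $X^a$. The first is a smooth partition of unity $\sum_{b\leq a}\chi_b^2=1$, with bounded derivatives and with $\chi_b$ invariant under $S_b$, such that
\begin{equation}\label{eq:chi}
|x^b|\leq\tfrac12\quad\text{and}\quad|y_e|\geq\delta_0\ \text{ for all }e\leq a,\ e\not\leq b\,,\qquad\text{on }\supp\chi_b\,.
\end{equation}
For a given $x$, the connected components of the graph $\{e\leq a:|y_e|<2\delta_0\}$ form a partition $b$ with $|x^b|\leq\frac14$, provided $\delta_0$ is small. The $\chi_b$ are thus obtained by normalizing products of cutoffs in $|x^b|$ and $|y_e|$.

The second is Graf's convex function \cite{Graf}. Let $w_b=M^{N-\#b}-1$, where $\#b$ is the number of clusters and $M$ is large. Let $m\geq0$ be a radial mollifier supported in the unit ball of $X$, and set
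\[
g_a(x)=\max_{b\leq a}\big(w_b-\tfrac12|x^b|^2\big)\,,\qquad r_a(x)=\tfrac12|x^a|^2+(g_a*m)(x)\,.
\]
Then $r_a$ is an $S_a$-invariant function of $x^a$ with the following properties.
\begin{enumerate}
\item[(G1)] It is convex, and $\nabla r_a-x^a$ is bounded with all its derivatives.
\item[(G2)] For $b\leq a$, it is independent of $x^b$ in the tube $\{|x^b|<1\}$.
\item[(G3)] There is $L_0$ such that $r_a=r_b+\frac12|x^a-x^b|^2$ wherever $|y_e|>L_0$ for all $e\leq a$, $e\not\leq b$.
\end{enumerate}
Property (G1) holds because $g_a$ is bounded and $\frac12|x^a|^2+g_a$ is a maximum of convex functions. Since $g_a\geq0$, any maximizer $b'$ satisfies $|x^{b'}|^2\leq2w_{b'}$, which gives (G3). For (G2), suppose that $|x^b|\leq2$ and $b'\not\geq b$. The finest partition $b''\geq b,b'$ has $|x^{b''}|^2\leq C(2w_{b'}+4)$ and $w_{b''}\geq M(w_{b'}+1)-1$. For large $M$ this contradicts the maximality of $b'$. Hence only $b'\geq b$ contribute, and (G2) follows.

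Fix $\eps_0$ so small that for $\eps\leq\eps_0$ the potentials in \eqref{def:H} are supported in balls of radius less than $\delta_0$. An \emph{allowed family} $(H^a)_a$ is either $(H^a_{\eps,\lambda})_a$ with $\eps\leq\eps_0$, or $(K^a_\alpha)_a$. We denote the form of $H^a$ by $E^a$. All constants below are uniform over allowed families.

For $t>0$, the map $\Phi_t(x)=x+t\nabla r_a(x)$ is a diffeomorphism of $X^a$ with Jacobian matrix $J=1+tr_a''$. Hence $U_t\psi=(\det J)^{1/2}\psi\circ\Phi_t$ is unitary on $\cH^a$. By (G2), $\Phi_t$ maps each tube $\{|x^b|<1\}$ onto itself and acts there on $x_b$ only. It thus leaves the potentials invariant, and $U_tH^aU_t^{-1}$ has the form $E_t^a=E^a+P_t$, where
\begin{equation}\label{def:P}
P_t(\eta,\psi)=\int\Big((\nabla\bar\eta-\beta\bar\eta)\cdot J^{-2}(\nabla\psi-\beta\psi)-\nabla\bar\eta\cdot\nabla\psi\Big)
\end{equation}
and $\beta=\frac12\nabla\log\det J$. In the tube $\{|x^b|<1\}$ the derivatives in $x^b$ cancel, so that $\nabla$ can be replaced by $\nabla_b$ in \eqref{def:P}.

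The same formula holds for point interactions. Indeed, $U_t$ maps $\cD^a$ onto itself, and near a point where exactly the pairs of a matching $b$ collide it does not act on their relative coordinates. The formula extends from $\cD^a\cap\cH^a$ to the form domain by the bounds in Lemma~\ref{lem:sector} below.

We now make $t$ complex. Fix $0<\theta<\gamma<\pi/2$, and define $t_*$ by $\arg t_*=\gamma$ and $\arg(1+t_*)=\theta$. Let $t$ range over a small neighborhood of the circular arc from $|t_*|$ to $t_*$. We write
\[
T(\psi)=\sum_{b\leq a}\|\chi_b\nabla_b\psi\|^2\,.
\]

\begin{lemma}\label{lem:sector}
For $\psi\in\cH^a$ in the form domain of $H^a$,
\begin{align}
T(\psi)+|E^a_t(\psi)|&\leq C\big(E^a(\psi)+\|\psi\|^2\big)\,,\label{eq:upper}\\
\Re e^{i\gamma}E_t^a(\psi)&\geq cE^a(\psi)-C_1\|\psi\|^2\,.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
It suffices to work on a core. By \eqref{eq:chi}, different clusters of $b$ do not interact on $\supp\chi_b$. The IMS formula therefore gives
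\[
E^a(\psi)=I(\psi)+T(\psi)+O(\|\psi\|^2)\,,\qquad I(\psi)=\sum_bE^b(\chi_b\psi)\,,
\]
where $E^b$ acts in the variable $x^b$. We have $I\geq0$, since $\chi_b\psi$ is antisymmetric under $S_b$. Inserting $\sum_b\chi_b^2=1$ in \eqref{def:P}, we get
\[
E_t^a(\psi)=I(\psi)+\sum_b\int\chi_b^2\,\nabla_b\bar\psi\cdot J^{-2}\nabla_b\psi+O\big(T(\psi)^{1/2}\|\psi\|+\|\psi\|^2\big)\,.
\]
The matrix $e^{i\gamma}J^{-2}$ is normal, with eigenvalues $e^{i\gamma}(1+t\mu)^{-2}$ for $0\leq\mu\leq C$. For $t$ on the arc their arguments lie in $[-\gamma,\gamma]$. Hence $\Re e^{i\gamma}J^{-2}\geq c$ near the arc, and both bounds follow.
\end{proof}

The forms $e^{i\gamma}E_t^a$ are thus closed and sectorial on a common domain, and the operators of $E^a_t$ form an analytic family \cite[Section VII.4]{Kato}. On the half-plane
\[
\Pi=\{z:\Re e^{i\gamma}z<-C_1-1\}
\]
their resolvents exist and have norm at most $1$. We denote the operator at $t=t_*$ by $\tilde H^a$. Since $|2\theta-\gamma|<\pi/2$, every ray $z-se^{-2i\theta}$, $s\geq0$, eventually lies in $\Pi\cap\C_+$.

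\subsection{Bound at infinity}

\begin{lemma}\label{lem:tight}
Consider a sequence of allowed families $H_n$, a bounded sequence $z_n$, and normalized $\psi_n\in\cH^a$ with $(\tilde H_n^a-z_n)\psi_n\to0$. Assume that
\begin{equation}\label{eq:sub}
\sup_n\,\sup_{s\geq0}\big\|(\tilde H_n^b-z_n+se^{-2i\theta})^{-1}\big\|<\infty\qquad\text{for all }b<a\,.
\end{equation}
Then $E_n^a(\psi_n)$ is bounded and $(\psi_n)$ is tight.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:lower}, and then $T(\psi_n)$ is bounded by \eqref{eq:upper}. Let $\zeta_b(x)=\chi_b(\nabla r_a(x)/L)$ with $L$ large, and let $b<a$. By (G1), (G3) and \eqref{eq:chi}, the form of $\tilde H_n^a$ agrees near $\supp\zeta_b$ with that of
\[
A_n=\tilde H_n^b-(1+t_*)^{-2}\Delta_b\,.
\]
The forms are $S_a$-invariant, so the weak equation for $\psi_n$ may be tested with functions that are only antisymmetric under $S_b$. We obtain
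\[
(A_n-z_n)\zeta_b\psi_n=\zeta_b(\tilde H_n^a-z_n)\psi_n-2J^{-2}\nabla\zeta_b\cdot\nabla\psi_n-\Div(J^{-2}\nabla\zeta_b)\psi_n\,.
\]
By (G2), the vector field $J^{-2}\nabla\zeta_b$ is parallel to $X_{b'}$ in each tube $\{|x^{b'}|<1\}$. The last two terms therefore have norm at most $CL^{-1}(T(\psi_n)^{1/2}+1)$.

A Fourier transform in $x_b$ and \eqref{eq:sub} show that $(A_n-z_n)^{-1}$ is uniformly bounded. Hence $\limsup_n\|\zeta_b\psi_n\|\leq C/L$ for all $b<a$. This proves tightness, since $\zeta_a$ has compact support.
\end{proof}

\subsection{Poles and eigenvalues}
Let $\cG^a$ be the set of antisymmetric linear combinations of the Gaussians
\[
v\exp\big(-se^{-i\gamma}(x-w)^2\big)\,,\qquad s>0,\quad w\in X^a\otimes\C,\quad v\in(\C^2)^{\otimes N}\,.
\]
Here $(x-w)^2$ is the bilinear square. We also use the bilinear pairing $(f,g)=\int f\cdot g$. Near the arc we have $\Re e^{-i\gamma}(1+t)^2>0$ and $\Phi_t(x)=(1+t)x+O(1)$. Hence $t\mapsto U_tf$ is analytic in $L^2$ for $f\in\cG^a$, and continuation from real $t$ gives
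\begin{equation}\label{eq:matrix}
\big(f,(H^a-z)^{-1}g\big)=\big(U_{t_*}f,(\tilde H^a-z)^{-1}U_{t_*}g\big)\,,\qquad f,g\in\cG^a,\ z\in\Pi\,.
\end{equation}
By (G2), $\Phi_t$ is the identity on the unit ball $B$ of $X^a$. In the same way we therefore get
\begin{equation}\label{eq:cutoff}
\one_B(H^a-z)^{-1}\one_B=\one_B(\tilde H^a-z)^{-1}\one_B\,,\qquad z\in\Pi\,.
\end{equation}

As in \cite{Hunziker}, the set $U_{t_*}\cG^a$ is dense in $\cH^a$. To see this, consider the kernels
\[
k_s(x',x)=s^{D/2}\exp\big(-se^{-i\gamma}(\Phi_{t_*}(x)-\Phi_{t_*}(x'))^2\big)\,,\qquad D=\dim X^a\,.
\]
We have $\Phi_{t_*}(x)-\Phi_{t_*}(x')=(1+t_*A)(x-x')$, where $A\geq0$ is an average of $r_a''$. Hence $|k_s|\leq s^{D/2}\exp(-s|x-x'|^2\cos\gamma)$. As $s\to\infty$, the operators with these kernels converge strongly to multiplication by the Gaussian integral $\int\exp(-e^{-i\gamma}p\cdot J^2p)\,dp$, which vanishes nowhere. If $u\in\cH^a$ pairs to zero with $U_{t_*}\cG^a$, they all annihilate $(\det J)^{1/2}u$. Thus $u=0$.

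\begin{lemma}\label{lem:poles}
Fix an allowed family. Let $\Omega\subset\C\setminus\{0\}$ be open and convex, with $\Omega-se^{-2i\theta}\subset\Omega$ for all $s\geq0$. Suppose that, for all $a$ and all $f,g\in\cG^a$, the left side of \eqref{eq:matrix} extends analytically from $\Omega\cap\C_+$ to $\Omega$. Then $\tilde H^a-z$ is invertible for all $a$ and all $z\in\Omega$.
\end{lemma}

\begin{proof}
We use induction on $a$. For the finest partition $\tilde H^a=0$, and the claim holds because $0\notin\Omega$.

Let $z\in\Omega$. The ray $z-se^{-2i\theta}$ stays in $\Omega$ and eventually lies in $\Pi$, so \eqref{eq:sub} holds by the induction hypothesis. A normalized sequence with $(\tilde H^a-z)\psi_n\to0$ is therefore tight and has bounded energy. It has a convergent subsequence, by Rellich's theorem in the finite-range case, and by Lemma~\ref{lem:compact} and Proposition~\ref{prop:zero} for point interactions.

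It follows that $\tilde H^a-z$ has closed range and finite-dimensional kernel. Its index is constant on $\Omega$, and it is invertible on $\Omega\cap\Pi$. By the analytic Fredholm theorem, its inverse is meromorphic on $\Omega$. The identity \eqref{eq:matrix} extends from $\Omega\cap\Pi\cap\C_+$ to $\Omega$. Since $U_{t_*}\cG^a$ is dense, the principal part at any pole must vanish.
\end{proof}

\subsection{Point interactions}
Let $D_\sigma\psi(x)=\sigma^{D/2}\psi(\sigma x)$. For $\sigma>0$ and $\alpha<\infty$, the operator $D_\sigma K^a_\alpha D_\sigma^{-1}$ has the form
\begin{equation}\label{eq:scaled}
\sigma^{-2}F_0^a+\sigma^{-1}\alpha Q^a\qquad\text{on }\cQ_\alpha^a\cap\cH^a\,.
\end{equation}
For $\alpha=\infty$ it is $-\sigma^{-2}\Delta$. Both $F_0^a$ and $\alpha Q^a$ are non-negative. After multiplication by $\sigma^{3/2}$, the form \eqref{eq:scaled} is therefore closed and sectorial for all complex $\sigma$ with $|\arg\sigma|<\pi$, and it is analytic in $\sigma$. For $\sigma=e^{is}$ with $0\leq s<\pi$, the spectrum of the scaled operator lies in the closed sector
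\[
-2s\leq\arg z\leq-s\,.
\]

Suppose that $D_\sigma f$ and $D_\sigma g$ are analytic near the arc from $1$ to $e^{is}$. For $z$ with small positive argument, continuation in $\sigma$ expresses $(f,(K_\alpha^a-z)^{-1}g)$ through the resolvent of the scaled operator at $\sigma=e^{is}$. This matrix element hence extends from $\C_+$ to $-s<\arg z<\pi$. For entire vectors we can let $s\uparrow\pi$, which proves the second statement of Theorem~\ref{thm:zero}.

For $f,g\in\cG^a$ we can take $s=\theta$. Lemma~\ref{lem:poles} then shows that
\begin{equation}\label{eq:inv}
\tilde K_\alpha^a-z\ \text{ is invertible for }z\in\Omega_0:=\{z\neq0:-\theta<\arg z<\pi-2\theta\}\,,
\end{equation}
for all $a$ and all $\alpha\in[0,\infty]$. By \eqref{eq:cutoff}, $\one_B(K_\alpha-z)^{-1}\one_B$ extends to $\C_+\cup\Omega_0$. A real dilation, which only rescales $\alpha$ and $z$, gives the same for balls of any radius. Since $\theta<\pi/2$ was arbitrary, Theorem~\ref{thm:zero} is proved. \hfill\qed

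\subsection{Finite range}
Given $\vartheta<\pi/2$, we choose $\theta>\vartheta$.

\begin{lemma}\label{lem:uniform}
For every compact $Z\subset\Omega_0$ there are $\delta_1,C>0$ such that
\[
\big\|(\tilde H^a_{\eps,\lambda}-z)^{-1}\big\|\leq C
\]
for all $a$, all $z\in Z$, all $\eps\leq\delta_1$ and all $\lambda\in[1-\delta_1,1]$.
\end{lemma}

\begin{proof}
We again use induction on $a$, the case of the finest partition being trivial. We may assume that $Z$ is convex and meets $\Pi$. It then suffices to prove $\|\psi\|\leq C\|(\tilde H^a_{\eps,\lambda}-z)\psi\|$, since invertibility propagates from $Z\cap\Pi$ by Neumann series.

If this bound fails, there are $\eps_n\to0$, $\lambda_n\to1$, $z_n\to z\in Z$ and normalized $\psi_n$ with
\[
(\tilde H^a_{\eps_n,\lambda_n}-z_n)\psi_n\to0\,.
\]
After passing to a subsequence, \eqref{eq:seq} holds for some $\alpha\in[0,\infty]$. The part of the set $Z-e^{-2i\theta}[0,\infty)$ outside $\Pi$ is a compact subset of $\Omega_0$. The induction hypothesis thus gives \eqref{eq:sub} for large $n$. By Lemma~\ref{lem:tight}, \eqref{eq:hardy} and Lemma~\ref{lem:compact}, we may assume that $\psi_n$ converges in $L^2$ to a normalized $\psi\in\cQ_\alpha^a\cap\cH^a$.

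We claim that $\tilde K^a_\alpha\psi=z\psi$. Let $x_0\notin\Sigma_a$, and let $b$ be the matching formed by the pairs that collide at $x_0$. Let $B_0$ be a closed ball around $x_0$ which lies in the tube $\{|x^b|<1\}$ and in which no other pair collides. Take $\eta\in\cQ^a_\alpha$ supported in the interior of $B_0$, and a cutoff $\zeta$ supported in $B_0$ with $\zeta=1$ near $\supp\eta$. Choose $\eta_n$ as in (iii), supported in the interior of $\{\zeta=1\}$.

By the proof of Lemma~\ref{lem:compact}, $\fh_n^b(\zeta\psi_n)$ is bounded. For large $n$, testing the equation for $\psi_n$ with $\eta_n$ gives
\[
\fh_n^b(\eta_n,\zeta\psi_n)+P_{t_*}(\eta_n,\zeta\psi_n)=z_n\langle\eta_n,\psi_n\rangle+o(1)\,.
\]
In $B_0$ the form $P_{t_*}$ contains only the derivatives $\nabla_b$, and $\nabla_b(\zeta\psi_n)$ converges weakly. By \eqref{eq:recovery} we can pass to the limit and obtain
\[
F^a_\alpha(\eta,\psi)+P_{t_*}(\eta,\psi)=z\langle\eta,\psi\rangle\,.
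\]
Every element of $\cQ_\alpha^a\cap\cH^a$ with compact support in $X^a\setminus\Sigma_a$ is a finite sum of such $\eta$, and these elements form a core. This proves the claim, which contradicts \eqref{eq:inv}.
\end{proof}

Fix $0<\vartheta'<\pi-2\theta$. We apply Lemma~\ref{lem:uniform} to a convex set $Z$ whose interior meets $\Pi\cap\C_+$ and contains
\[
Y=\{\tfrac12<|z|<2,\ -\vartheta<\arg z<\vartheta'\}\,.
\]
Let $\lambda\in[1-\delta_1,1]$. By \eqref{eq:matrix} and the dilation invariance of $\cG^a$, the functions $(f,(H^a_{1,\lambda}-z)^{-1}g)$ with $f,g\in\cG^a$ extend to $\eps^2Y$ for every $\eps\leq\delta_1$. A non-empty intersection of two such sets is connected and meets $\C_+$. The extensions are thus compatible, and we obtain analytic functions on $\C_+\cup S(\vartheta,\delta_1^2)$.

For a small $\delta\leq\delta_1$, independent of $\lambda$, this domain contains
\[
\Omega_1=\{z\neq0:-\vartheta<\arg z<\pi-2\theta,\ \Im(e^{2i\theta}z)<\delta\}\,,
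\]
because $\Im(e^{2i\theta}z)\geq c|z|$ for $-\vartheta\leq\arg z\leq0$. For any $\eps\leq\eps_0$, Lemma~\ref{lem:poles} now applies to the family $H^a_{\eps,\lambda}$ and the set $\eps^{-2}\Omega_1$. By \eqref{eq:cutoff} and scaling, the resolvent of $H_{1,\lambda}$, cut off to the ball of radius $1/\eps$, extends analytically to $\C_+\cup\Omega_1$. Since $\eps$ can be arbitrarily small and $S(\vartheta,\delta)\subset\Omega_1$, Theorem~\ref{thm:main} follows. \hfill\qed

\section{Hardy inequalities}\label{sec:hardy}

It remains to prove Propositions~\ref{prop:zero} and~\ref{prop:finite}. From the previous section we use only the partition \eqref{eq:chi} and, once Proposition~\ref{prop:zero} is established, Lemma~\ref{lem:compact}. The form for a partition is the sum of the forms for its clusters, and pairs contribute non-negative terms. It therefore suffices to prove the Hardy bounds for a single cluster of $n\geq3$ particles, and we drop the index $a$.

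\subsection{Bound on the trapped energy}
We first show that
\begin{equation}\label{eq:trap}
F_0(\psi)+\big\||x|\psi\big\|^2\geq(2n-3)\|\psi\|^2\,,\qquad\psi\in\cD\cap\cH\,.
\end{equation}
We do this by comparing with $n/2$ independent pairs. Without a trap, such a comparison was obtained in \cite{Goto} from reflection positivity on a lattice. We use the following inequality instead. Here $c_\uparrow$ and $c_\downarrow$ are the fermionic annihilation operators.

\begin{lemma}\label{lem:pair}
Let $\Psi$ be a normalized state of $n$ spin-$\frac12$ fermions in $\R^3$, and define $\varrho$ on $L^2(\R^3)$ by $\langle v,\varrho v\rangle=\frac12\|c_\uparrow(v)\Psi\|^2+\frac12\|c_\downarrow(v)\Psi\|^2$. Then
\[
\|c_\downarrow(f)c_\uparrow(f)\Psi\|\leq\langle f,\varrho^{1/2}f\rangle\qquad\text{for all }f\in L^2(\R^3)\,.
\]
\end{lemma}

\begin{proof}
For $\mu>0$, let $A=\varrho^{1/2}+\mu$ and $v_s=e^{-sA}f$. Integrating the derivative of $c_\downarrow(v_s)c_\uparrow(v_s)$ gives
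\[
c_\downarrow(f)c_\uparrow(f)=\int_0^\infty\big(c_\downarrow(Av_s)c_\uparrow(v_s)-c_\uparrow(Av_s)c_\downarrow(v_s)\big)\,ds\,.
\]
The operators $c_{\uparrow}(v)$ and $c_\downarrow(v)$ have norm $\|v\|$. Applied to $\Psi$, the integrand thus has norm at most $2\|Av_s\|\|\varrho^{1/2}v_s\|\leq2\|Av_s\|^2$. The integral of the last expression is $\langle f,Af\rangle$. Now let $\mu\to0$.
\end{proof}

Let $f\in C_c^\infty(\R^3)$ be radial and non-negative, and let $f_w=f(\cdot-w)$. On $\R^6$, with $y=(x_1-x_2)/\sqrt2$, define
\[
\mathsf B=\int|f_w\otimes f_w\rangle\langle f_w\otimes f_w|\,dw\,,\qquad\omega(y)=\int f_w(x_1)f_w(x_2)\,dw\,.
\]
We normalize $f$ so that $\int\omega=4\pi$, and let $u=(-\Delta_y)^{-1}\omega>0$. By Newton's theorem, $|y|u(y)$ is non-decreasing in $|y|$ and equals $1$ for large $|y|$. With $g^{-1}=\int(f\otimes f)u$ we have $g\mathsf Bu=\omega$.

Completing the square with the positive weight $u$, as is done for the exchange of two pairs in \cite[Section 4.1]{MS2}, we find that $\mathsf R=\omega/u-g\mathsf B$ satisfies
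\begin{equation}\label{eq:square}
\langle u\phi,\mathsf R\,u\phi\rangle=\frac g2\iint\mathsf B(x,x')u(x)u(x')|\phi(x)-\phi(x')|^2\,dx\,dx'\geq0\,.
\end{equation}
The form of $-\Delta-\omega/u$ at $u\phi$ is $\int u^2|\nabla\phi|^2$. Moreover,
\[
\int u^2\big(|\nabla\phi|^2+|x|^2|\phi|^2\big)=\int u^2|\nabla\phi+x\phi|^2+\int\Div(u^2x)|\phi|^2\,,
\]
and $\Div(u^2x)=6u^2+2u\,y\cdot\nabla u\geq4u^2$. Hence
\begin{equation}\label{eq:twotrap}
-\Delta+|x|^2-g\mathsf B\geq4\qquad\text{on }L^2(\R^6)\,.
\end{equation}

Now let $\Psi$ be as in Lemma~\ref{lem:pair}, with finite oscillator energy, and let $\Xi\in L^2(\R^6)$ be the integral kernel of $\varrho^{1/2}$. Then $\|\Xi\|^2=n/2$, and $\Psi$ and $\Xi$ have the same oscillator energy $2\operatorname{Tr}(-\Delta+|x|^2)\varrho$. Lemma~\ref{lem:pair} gives
\[
\sum_e\langle\Psi,\mathsf B_e\Psi\rangle=\int\|c_\downarrow(f_w)c_\uparrow(f_w)\Psi\|^2\,dw\leq\langle\Xi,\mathsf B\,\Xi\rangle\,.
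\]
Together with \eqref{eq:twotrap}, this shows that on antisymmetric functions on $\R^{3n}$
\begin{equation}\label{eq:manytrap}
-\Delta+|x|^2-g\sum_e\mathsf B_e\geq2n\,.
\end{equation}

Finally, we shrink the support of $f$ by a factor $\ell$, so that $u$ becomes $u_\ell=\ell^{-1}u(\cdot/\ell)$ and $\omega$ becomes $\omega_\ell=\ell^{-3}\omega(\cdot/\ell)$. Given $\psi\in\cD\cap\cH$, let $\Psi$ be its product with the oscillator ground state of the center of mass, which has energy $3$. Write $\Psi=G\phi$ with the weight $G=\prod_e\kappa_\rho(y_e)$, and set
\[
G_\ell=G\prod_e|y_e|u_\ell(y_e)\,,\qquad\Psi_\ell=G_\ell\phi\,.
\]
For small $\ell$ we have $\Delta G_\ell/G_\ell=\Delta G/G-\sum_e(\omega_\ell/u_\ell)(y_e)$ on $\supp\phi$. Therefore
\[
\Big\langle\Psi_\ell,\Big(-\Delta-g\sum_e\mathsf B_e\Big)\Psi_\ell\Big\rangle=\int G_\ell^2\Big(|\nabla\phi|^2-\frac{\Delta G}G|\phi|^2\Big)+\sum_e\langle\Psi_\ell,\mathsf R_e\Psi_\ell\rangle\,.
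\]
Since $G_\ell\uparrow G$, the integral converges to the corresponding expression \eqref{eq:G}.

The kernel of $\mathsf B_e$ is supported where $|y_e|$ and $|x-x'|$ are $O(\ell)$. There the pairs overlapping $e$ stay separated, so $\Psi_\ell/u_\ell(y_e)$ is Lipschitz in the two particles of $e$. The Lipschitz constant is bounded, uniformly in $\ell$, by a square integrable function of the variables other than $y_e$. By \eqref{eq:square},
\[
\langle\Psi_\ell,\mathsf R_e\Psi_\ell\rangle\leq C\ell^2\int\omega_\ell u_\ell\,dy=O(\ell)\,.
\]
Applying \eqref{eq:manytrap} to $\Psi_\ell$ and letting $\ell\to0$ proves \eqref{eq:trap}.

\subsection{Proof of Proposition \ref{prop:zero}}
We use the relation between trapped energies and hyperradial exponents known from \cite{WC}. Let $D=3n-3$, and let $\psi_R$ be the restriction of $\psi(R\,\cdot)$ to the unit sphere. With the homogeneous weight $\prod_e\kappa_\rho(y_e/|x|)$, formula \eqref{eq:G} reads
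\[
F_0(\psi)=\int_0^\infty\big(\|\partial_R\psi_R\|^2+R^{-2}\mathcal A(\psi_R)\big)R^{D-1}\,dR
\]
for a quadratic form $\mathcal A$ on the sphere. Fix $R$ with $\psi_R\neq0$, and let
\[
\nu=\mathcal A(\psi_R)/\|\psi_R\|^2+(D-2)^2/4\,.
\]
We apply \eqref{eq:trap} to $w(|x|)\psi_R(x/|x|)$ with $w\in C_c^\infty(0,\infty)$. It shows that $-\partial_r^2+(\nu-\frac14)r^{-2}+r^2\geq2n-3$ on $C_c^\infty(0,\infty)$. The bottom of this form increases with $\nu$ and equals $2+2\sqrt\nu$ for $\nu>0$. Hence $\nu\geq(n-\frac52)^2$, and the radial Hardy inequality yields
\begin{equation}\label{eq:total}
F_0(\psi)\geq\big(n-\tfrac52\big)^2\big\|\psi/|x|\big\|^2\geq\tfrac14\big\|\psi/|x|\big\|^2\,.
\end{equation}

We now use induction on $n$ and localize with the functions $\chi_b(x/|x|)$. By \eqref{eq:chi}, only partitions $b$ with at least two clusters contribute. On the support of $\chi_b(x/|x|)$ these clusters do not interact, and $d^{-2}\leq d_b^{-2}+C|x|^{-2}$. The IMS formula and the induction hypothesis thus give
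\begin{equation}\label{eq:local}
F_0(\psi)\geq c\|\psi/d\|^2-C\big\|\psi/|x|\big\|^2\,.
\end{equation}
A convex combination of \eqref{eq:total} and \eqref{eq:local} proves the proposition on $\cD\cap\cH$. Both the proposition and \eqref{eq:total} extend to $\cQ_0\cap\cH$ by density. \hfill\qed

\subsection{Proof of Proposition \ref{prop:finite}}
Let $E$ be the form of $H_{1,1}$. We show by induction on $n$ that there are $c,R_1>0$ with
\begin{equation}\label{eq:outer}
E(\psi)\geq c\|\psi/d\|^2\qquad\text{for }\psi\in H^1\cap\cH\text{ supported in }\{d\geq R_1\}\,.
\end{equation}
On this set $|x|\geq R_1$ and $d_b\geq R_1$ for all $b$. For large $R_1$, the clusters of $b$ therefore do not interact on the support of $\chi_b(x/|x|)\psi$, and the induction hypothesis applies to them. As in \eqref{eq:local}, we obtain
\begin{equation}\label{eq:local2}
E(\psi)\geq c\|\psi/d\|^2-C\big\|\psi/|x|\big\|^2
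\end{equation}
for these $\psi$. It remains to show that $E(\psi)\geq\frac1{16}\|\psi/|x|\|^2$ after increasing $R_1$.

We localize in $\log|x|$ to shells $\{s\leq|x|\leq Ls\}$. For a large fixed $L$ the localization error is at most $\frac1{16}|x|^{-2}$. It thus suffices to prove $E(\psi)\geq\frac18\|\psi/|x|\|^2$ for those $\psi$ in \eqref{eq:outer} that are supported in a shell with $s$ large.

Suppose this fails along a sequence $s_k\to\infty$, and rescale by $\eps_k=1/s_k$. We obtain normalized functions $\psi_k$, supported in $\{1\leq|x|\leq L\}$, with
\[
\langle\psi_k,H_{\eps_k,1}\psi_k\rangle\leq\tfrac18\big\|\psi_k/|x|\big\|^2\,.
\]
They satisfy \eqref{eq:hyp} because of \eqref{eq:local2}. Lemma~\ref{lem:compact}, with $\alpha=0$, gives a normalized limit $\psi$ with $F_0(\psi)\leq\frac18\|\psi/|x|\|^2$. This contradicts \eqref{eq:total}, so \eqref{eq:outer} holds. Summing over clusters extends it to all partitions $a$.

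To conclude, take a smooth $S_a$-invariant partition $\zeta^2+\tilde\zeta^2=1$ with bounded gradients, such that $\zeta=0$ for $d_a\leq R_1$ and $\zeta=1$ for $d_a\geq2R_1$. We apply \eqref{eq:outer} to $\zeta\psi$. The energy of $\tilde\zeta\psi$ is at least $-C\|\tilde\zeta\psi\|^2$, since the potentials are bounded. The IMS formula now gives \eqref{eq:prefinite} with $R=2R_1$. \hfill\qed

\end{document}
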